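\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathbb X}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}

\title[Semi-stable polynomials in three variables]
{Contractive determinantal representations of semi-stable polynomials
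in three variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be a polynomial in three variables with $p(0)=1$ and no zeros in
the open tridisk. We prove that
$$pv=\det(I-KZ),$$
where $K$ is a contraction, $Z$ is a diagonal matrix of coordinate
variables, and $v$ is a polynomial proportional to its own reverse. Nothing
is assumed about the boundary zeros of $p$. Every rational inner function on
the tridisk thus enters the Schur--Agler class after multiplication by a
monomial. Both statements fail in four variables, and the factor $v$ cannot
be omitted in three, even for polynomials with a single boundary zero.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper is concerned with representations
\begin{equation}\label{eq:repr}
p(z)=\det(I_{|n|}-KZ_n),\qquad \|K\|\le1,
\end{equation}
of a polynomial $p$ in $z=(z_1,\ldots,z_d)$ with $p(0)=1$, where
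$n\in\mathbb N_0^d$, $|n|=n_1+\cdots+n_d$, and
$Z_n=\bigoplus_{j=1}^dz_jI_{n_j}$. A polynomial of this form is
\emph{semi-stable}, that is, it has no zeros in the open polydisk $\D^d$. If
$\|K\|<1$, it is \emph{stable}: it has no zeros in $\overline{\D}^d$. We ask
how close the converse comes to being true when zeros on the boundary are
allowed.

Norm-constrained representations were studied by Grinshpan,
Kaliuzhnyi-Verbovetskyi, and Woerdeman \cite{GKW}, who tied them to the von
Neumann inequality. The \emph{Schur--Agler class} $\mathcal{SA}_d$ consists
of the analytic functions $f$ on $\D^d$ with $\|f(T)\|\le1$ for all
$d$-tuples $T$ of commuting strict contractions. Write $\deg p$ for the
multi-degree of $p$ and
$\tilde p(z)=z^{\deg p}\,\overline{p(1/\bar z)}$ for its \emph{reverse}. Up
to unimodular constants, the rational inner functions on $\D^d$ are the
functions $z^k\tilde p/p$ with $p$ semi-stable \cite{Rudin}. If such a
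function lies in $\mathcal{SA}_d$ for some $k$, then $p$ is called an
\emph{eventual Agler denominator}. By \cite[Theorem 5.2]{GKW}, every
polynomial of the form \eqref{eq:repr} is one.

For $d\le2$, every semi-stable $p$ with $p(0)=1$ admits \eqref{eq:repr}; see
\cite{Kummert} and \cite[Theorem 2.1]{GKVW2}. For $d\ge3$, the general
results assume stability. Knese \cite{KneseTri} showed that stable
polynomials of multi-degree $(m_1,m_2,1)$ are eventual Agler denominators.
Grinshpan, Kaliuzhnyi-Verbovetskyi, Vinnikov, and Woerdeman obtained
\eqref{eq:repr} for a multiple of any stable polynomial \cite{GKVWpos}, and
then for the polynomial itself \cite{GKVWball}. In \cite{GKVWinner} they
concluded that a rational inner function which is regular on the torus
becomes Schur--Agler after multiplication by a monomial, and they asked
whether regularity is needed. The related theorems on multiples of
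hyperbolic polynomials \cite{Kummer,KN} also exclude real singularities.

We answer this question for the polydisk in every dimension: regularity can
be dropped if and only if $d\le3$. Following \cite{GKVWinner}, call a
polynomial $v$ \emph{almost self-reversive} if $\tilde v$ is a constant
multiple of $v$.

In Section \ref{sec:main} we show that every semi-stable polynomial $p$ in
three variables is an eventual Agler denominator, and that $pv$ admits
\eqref{eq:repr} for some almost self-reversive $v$. Both facts are derived
from a sums of squares formula, Theorem \ref{thm:sos}.

That formula is proved in the next two sections. In Section
\ref{sec:slices} we construct compatible two-variable decompositions along
the three families of coordinate planes. The passage from one variable to two
is Kummert's method \cite{Kummert}, which was also used in \cite{KneseTri},
and the use of self-dual lattices is in the spirit of Hanselka
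\cite{Hanselka}. In Section \ref{sec:glue} we merge these decompositions,
first at a point and then globally. The latter step resembles Scheiderer's
local-global argument for sums of squares on surfaces \cite{Scheiderer}.

Section \ref{sec:examples} shows that the result is sharp in two ways. For
$d\ge4$ there is a semi-stable polynomial that is not an eventual Agler
denominator. For $d=3$ the factor $v$ can be necessary even when $p$ has only
one zero in $\overline{\D}^3$.

\section{Agler denominators in three variables}\label{sec:main}

\begin{thm}\label{thm:main}
Let $p\in\C[z_1,z_2,z_3]$ be semi-stable, with $p(0)=1$. Then
\begin{enumerate}
\item[(i)] $p$ is an eventual Agler denominator;
\item[(ii)] $pv=\det(I_{|n|}-KZ_n)$ for some almost self-reversive polynomial
$v$, some $n\in\mathbb N_0^3$, and some contraction $K$.
\end{enumerate}
\end{thm}

\begin{cor}
For every scalar rational inner function $f$ on $\D^3$ there is
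$k\in\mathbb N_0^3$ such that $z^kf\in\mathcal{SA}_3$.
\end{cor}

We abbreviate $g(z)\overline{g(w)}$ to $|g|^2$. The following known results
will be used; see \cite[Theorem 2.9]{Knese} for (a) and
\cite[Theorem 4.1]{GKVWinner} for (b).

\begin{lem}\label{lem:known}
Let $p$ be semi-stable, $p(0)=1$, and $z^k\tilde p/p\in\mathcal{SA}_d$.
\begin{enumerate}
\item[(a)] There are columns $v_j$ of polynomials such that
$$|p|^2-|z^k\tilde p|^2=\sum_{j=1}^d(1-z_j\bar w_j)\,v_j(w)^*v_j(z).$$
\item[(b)] If $p$ and $\tilde p$ are coprime, then $pv$ admits
\eqref{eq:repr} for some almost self-reversive $v$.
\end{enumerate}
\end{lem}

Until Section \ref{sec:examples}, $d=3$. Put
$$\kappa=\prod_{j=1}^3(1+z_j\bar w_j),\qquad
\sigma_j=\frac{1-z_j\bar w_j}{1+z_j\bar w_j},\qquad
\sigma=\sigma_1+\sigma_2+\sigma_3.$$
We write $A\succeq B$ if, for some $N$ and some columns $v_j$ of polynomials,
\begin{equation}\label{eq:order}
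\kappa^N(A-B)=\sum_{j=1}^3(1-z_j\bar w_j)\,v_j(w)^*v_j(z).
\end{equation}
This relation is transitive and additive, and $\sigma\succeq0$ and
$1\succeq|z^k|^2$. It survives multiplication by $|g|^2$ for a polynomial
$g$. It also survives multiplication by $1\pm\eps\sigma$ for
$0<\eps\le1/3$, because $\kappa(1\pm\eps\sigma)$ is then a polynomial in the
products $z_j\bar w_j$ with nonnegative coefficients.

\begin{thm}\label{thm:sos}
If $p\in\C[z_1,z_2,z_3]$ is irreducible and semi-stable, then for every
$\eps>0$
$$(1+\eps\sigma)|p|^2\succeq(1-\eps\sigma)|\tilde p|^2.$$
\end{thm}

Theorem \ref{thm:sos} is proved in Section \ref{sec:glue}. To deduce Theorem
\ref{thm:main}, we need one more lemma. Let $\X=(\PP^1)^3$, and let $\cF$ be
the algebra of quotients $A(z,\bar w)/\kappa^N$, where the polynomial $A$ has
degree at most $N$ in each of its six variables. It is the coordinate ring of
the affine variety $\{\kappa\ne0\}\subset\X\times\X$. Setting $w=z$
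identifies $\cF$ with the algebra of polynomial functions on the product of
spheres $\X=(S^2)^3$. The lemma is a case of a theorem of Catlin and D'Angelo
\cite{CD}, and we include a short proof.

\begin{lem}\label{lem:CD}
If a Hermitian matrix $G$ over $\cF$ is positive definite on $\X$, then for
large $N$ there is a matrix polynomial $S$ with $\kappa^NG=S(w)^*S(z)$.
\end{lem}

\begin{proof}
With $du$ the invariant probability measure on $\X$, let
$$(B_NG)(z)=(N+1)^3\int_{\X}
\frac{|\kappa(z,\bar u)|^{2N}}{\kappa(z,\bar z)^N\kappa(u,\bar u)^N}\,
G(u)\,du .$$
The kernels form a rotation invariant approximate identity. Hence $B_N$ acts
on each product of spherical harmonics by a scalar, which tends to $1$. So,
for large $N$, we have $G=B_NG_N$ with $G_N\to G$ uniformly. Once $G_N$ is
positive definite, the integral shows that the coefficient matrix of
$\kappa^NG$ is positive semidefinite.
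\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Both assertions pass to products, so let $p$ be irreducible.

(i) Apply Theorem \ref{thm:sos} with $\eps=1/3$, and take $N\ge1$ as in
\eqref{eq:order}. With $k=(N,N,N)$,
$$\kappa^N(1\pm\sigma/3)=\sum_{0\le\alpha\le k}a^\pm_\alpha|z^\alpha|^2,
\qquad a_\alpha^\pm\ge0,\qquad\sum_\alpha a^\pm_\alpha=8^N.$$
Let $T$ be a triple of commuting strict contractions, and replace
$z^\alpha\bar w^\beta$ by $T^{*\beta}T^\alpha$ in \eqref{eq:order}. The right
side becomes a positive operator. Thus, for every vector $h$,
\begin{multline*}
8^N\|T^k\tilde p(T)h\|^2\le\sum_\alpha a^-_\alpha\|T^\alpha\tilde p(T)h\|^2\\
\le\sum_\alpha a^+_\alpha\|T^\alpha p(T)h\|^2\le8^N\|p(T)h\|^2 .
\end{multline*}
Since $p(T)$ is invertible, $z^k\tilde p/p\in\mathcal{SA}_3$.

(ii) If $p$ is not almost self-reversive, use (i) and Lemma
\ref{lem:known}(b). If $p$ depends on at most two variables, take $v=1$ by
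\cite[Theorem 2.1]{GKVW2}. There remains the case of an almost
self-reversive $p$ of multi-degree $m\ge(1,1,1)$.

Factoring $p$ in $z_j$ shows that $\operatorname{Re}(z_j\partial_jp/p)<m_j/2$
on $\D^3$. Equality holds almost everywhere on the torus, because $\tilde p$
is proportional to $p$. Hence
$$F_j=\frac{z_j\partial_jp}{z_j\partial_jp-m_jp}\qquad\text{and}\qquad
f=\frac{F_1F_2F_3}{z_1z_2z_3}$$
are rational inner, and $F_j=1$ at a general point of the surface $p=0$.
Write $f=cz^k\tilde g/g$ in lowest terms. Then $g$ is semi-stable and is not
divisible by $p$. Let $g$ have $l$ irreducible factors, counted with
multiplicity. Applying Theorem \ref{thm:sos} to each of them gives, for
$\eps\le1/3$,
\begin{equation}\label{eq:g}
(1+\eps\sigma)^l|z_1z_2z_3\,g|^2\succeq(1-\eps\sigma)^l|F_1F_2F_3\,g|^2 .
\end{equation}
Put $E=(1-\eps\sigma)^l-(1+\eps\sigma)^l|z_1z_2z_3|^2$. Then
$$8E/\kappa=(1-\eps\sigma)^l\prod_j(1+\sigma_j)
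-(1+\eps\sigma)^l\prod_j(1-\sigma_j).$$
This polynomial in the $\sigma_j$ has no constant term, and for $\eps=0$ it
equals $\sum_j2\sigma_j\big(1+\frac13\prod_{j'\ne j}\sigma_{j'}\big)$. For
small $\eps$ it therefore equals $\sum_j\sigma_jA_j$, with polynomials $A_j$
that are positive on $[-1,1]^3$. By Lemma \ref{lem:CD}, $E\succeq0$, with
columns in \eqref{eq:order} that vanish nowhere. Adding $E|g|^2\succeq0$ to
\eqref{eq:g}, we obtain
$$\kappa^N(1-\eps\sigma)^l\big(|g|^2-|F_1F_2F_3\,g|^2\big)
=\sum_j(1-z_j\bar w_j)\,v_j(w)^*v_j(z),$$
where $v_j(z)\ne0$ whenever $g(z)\neq0$.

The left side vanishes when $p(z)=p(w)=0$. Let $n_j$ be the height of $v_j$,
and stack the $v_j$ into one column $V$. The map $Z_nV(z)\mapsto V(z)$,
$p(z)=0$, preserves inner products, so it extends to a unitary matrix $K$.
Then $\det(I-KZ_n)$ vanishes at a general point of $p=0$, and so equals $pv$
for a polynomial $v$. As $K$ is unitary, $pv$ is almost self-reversive, and
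hence so is $v$.
\end{proof}

\section{Self-dual lattices and two-variable slices}\label{sec:slices}

From now until the proof of Theorem \ref{thm:sos}, $p$ is irreducible,
semi-stable, not almost self-reversive, and of multi-degree $m\ge(1,1,1)$.
We pass to the upper half-plane $\HH$ by setting
$$z_j=\frac{x_j-i}{x_j+i},\qquad\bar w_j=\frac{y_j+i}{y_j-i},\qquad
q(x)=p(z)\prod_j(x_j+i)^{m_j}.$$
Thus $w=z$ means $y=\bar x$. For a rational matrix function $g$, put
$g^*(x)=g(\bar x)^*$. The polynomial $\bar q=q^*$ corresponds to $\tilde p$.
Let
\begin{gather*}
\delta_j=i(y_j-x_j),\qquad P=q(x)\bar q(y)-\bar q(x)q(y),\\
P_\eps=P+\eps\sigma\big(q(x)\bar q(y)+\bar q(x)q(y)\big),
\end{gather*}
and note that $\sigma_j=\delta_j/(1+x_jy_j)$.

We regard $q$ and $\bar q$ as coprime irreducible forms of multi-degree $m$
on $\X$, and we count $\infty$ as real. Rotations of the $z_j$ act on the
$x_j$ by real M\"obius maps and respect all the constructions below. We use
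them without comment to move the points under discussion into the affine
chart. Sheaves and local rings are algebraic. An \emph{$x_j$-line} is a line
along which only $x_j$ varies. A \emph{real plane} is a plane $x_j=t_0$ with
$t_0$ real. An irreducible curve is \emph{real} if it has infinitely many
real points. The curve
$$\Sigma=\{q=\bar q=0\}\subset\X$$
is invariant under conjugation and contains only finitely many $x_j$-lines.

\begin{lem}\label{lem:geom}
\begin{enumerate}
\item[(a)] If two coordinates of $\xi$ lie in $\HH$ and the third is real or
lies in $\HH$, then $q(\xi)\ne0$ and $|\bar q(\xi)|\le|q(\xi)|$.
\item[(b)] No coordinate projection $\X\to(\PP^1)^2$ maps a nonreal component
of $\Sigma$ onto a real curve. In particular, a component of $\Sigma$ that
lies in a real plane is real.
\end{enumerate}
\end{lem}

\begin{proof}
The irreducible form $q$ vanishes identically on no coordinate plane. So (a)
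follows from Hurwitz's theorem and the inequality $|\tilde p|\le|p|$ on
$\D^3$.

Suppose that $\xi\in\Sigma$ and that $\xi_1$ is its only nonreal coordinate.
Then $q(\cdot,\xi_2,\xi_3)$ vanishes at $\xi_1$ and $\bar\xi_1$, hence
identically, by Hurwitz's theorem. So the $x_1$-line through $\xi$ lies in
$\Sigma$. Consequently, a component whose projection along $x_1$ is a real
curve has infinitely many real points. A curve in a real plane projects onto
a real line in at least one direction, which gives the last assertion.
\end{proof}

For a component $\gamma$ of $\Sigma$, let $\cO_\gamma$ be the local ring of
$\X$ along $\gamma$, and put $\cQ_\gamma=\cO_\gamma/(q,\bar q)$.

\begin{lem}\label{lem:e}
There are $r\ge1$ and an $r\times r$ rational matrix function $e$ with
$e^*=I-e$ such that, for every nonreal component $\gamma$ of $\Sigma$, the
entries of $e$ lie in $\cO_\gamma$ and $e(I-e)=0$ over $\cQ_\gamma$.
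\end{lem}

\begin{proof}
Consider the conjugation invariant part of the product of the $\cQ_\gamma$
over nonreal $\gamma$. It is an Artinian $\mathbb R$-algebra, and by the
Artin--Lang theorem $-1$ is a sum of squares in each of its residue fields.
Since $1$ plus a nilpotent is a square, there are real rational functions
$a_l$, regular along these $\gamma$, with $1+\sum a_l^2=0$ in every such
$\cQ_\gamma$. Take anticommuting Hermitian unitary matrices $\Gamma_l$ and put
$e=\frac12(I+i\sum a_l\Gamma_l)$. Then $e(I-e)=\frac14(1+\sum a_l^2)I$.
If there are no nonreal components, take $e=1/2$.
\end{proof}

We fix $e$, and use the same $e$ in all three coordinate directions. This
is what makes the three constructions compatible. We describe the first one.

Let $u=(x_2,x_3)$, and let $\cP$ be the space of rows
$g\in\C(u)[x_1]^{1\times r}$ of degree less than $m_1$ in $x_1$. They are
viewed as rational forms of multi-degree $(m_1-1,m_2,m_3)$. For general real
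$u$, all $m_1$ zeros of $q(\cdot,u)$ lie in $-\HH$, so that
$$\langle g,h\rangle=\frac1{2\pi}\int_{\mathbb R}\frac{gh^*}{q\bar q}\,dx_1
=-i\sum_{q=0}\operatorname{Res}\frac{gh^*}{q\bar q}$$
is a rational function of $u$. This Hermitian form is positive definite for
general real $u$. By the Christoffel--Darboux formula, its reproducing kernel
is $PI_r/\delta_1$. In other words, if the rows of $V$ form a basis of $\cP$
and $G=\langle V,V\rangle^{-1}$ is the inverse of their Gram matrix, then
\begin{equation}\label{eq:CDformula}
PI_r=\delta_1V^*(y)GV(x)\qquad\text{when }x_2=y_2,\ x_3=y_3.
\end{equation}

For an irreducible curve $\pi$ in the $u$-surface $(\PP^1)^2$, let $\cO_\pi$
be its discrete valuation ring, and let $\cP_\pi$ consist of the $g\in\cP$
with coefficients in $\cO_\pi$. If $\pi$ is real, put
$$\cL_\pi=\{g\in\cP\colon\langle g,g\rangle\in\cO_\pi\}.$$
If $\pi$ is nonreal, so are the components $\gamma$ of $\Sigma$ that project
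onto $\pi$, and we put
$$\cL_\pi=\{g\in\cP_\pi\colon g(I-e)=0\text{ over }\cQ_\gamma
\text{ for all these }\gamma\}.$$
Let $\cL_1$ be the sheaf whose sections over an open set are the $g$ that
belong to $\cL_\pi$ for all $\pi$ meeting that set.

\begin{lem}\label{lem:lattice}
The sheaf $\cL_1$ is a vector bundle of rank $rm_1$, and its sections have
regular coefficients. The matrix that pairs a local basis at any point $u$
with a local basis at $\bar u$ is regular and invertible at $u$. At a real
point, the Gram matrix of a local basis is positive definite.
\end{lem}

\begin{proof}
We first show that $\cL_\pi$ is a lattice in $\cP_\pi$ and that
\begin{equation}\label{eq:dual}
\cL_\pi=\{g\in\cP\colon\langle g,\cL_{\bar\pi}\rangle\subset\cO_\pi\}.
\end{equation}

Let $\pi$ be real. A rational function that is bounded on the real points
near a general real point of $\pi$ lies in $\cO_\pi$. One that is nonnegative
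on the real points has even order along $\pi$. Hence $\cP$ has an orthogonal
basis $g_l$ for which the $\langle g_l,g_l\rangle$ are units of $\cO_\pi$, and
$\cL_\pi=\sum\cO_\pi g_l$. This gives \eqref{eq:dual}. Since the reproducing
kernel is a polynomial, a local bound for $\langle g,g\rangle$ gives a local
bound for $g(x_1,\cdot)$ for each $x_1$. Thus $\cL_\pi\subset\cP_\pi$.

Let $\pi$ be nonreal. After a rotation of $z_1$, the leading coefficient of
$q$ in $x_1$ is a unit of $\cO_\pi$. Then $\cP_\pi$ is identified with
$E^{1\times r}$, where $E=\cO_\pi[x_1]/(q)$. The pairing
$(a,b)\mapsto\sum\operatorname{Res}(ab/q)$ is perfect on $E$, and
$E/\bar qE$ is the product of the $\cQ_\gamma$ with $\gamma$ over $\pi$. The
columns $h^*$, $h\in\cL_{\bar\pi}$, are those with $eh^*=0$ over $E/\bar qE$.
They form the $E$-module generated by the columns of $\bar qI$ and of a lift
of $I-e$. So $g$ pairs integrally with all of them if and only if
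$g\in\cP_\pi$ and $g(I-e)=0$ over $E/\bar qE$. This is \eqref{eq:dual}.

If $\pi$ does not divide the resultant of $q$ and $\bar q$, the form is
regular on $\cP_\pi$ and $\cL_\pi=\cP_\pi$. Hence $\cL_1$ is a coherent
reflexive sheaf on a smooth surface, and so it is locally free. By
\eqref{eq:dual}, the pairing matrix and its inverse are regular in
codimension one, hence everywhere. Positivity follows from invertibility and
continuity.
\end{proof}

The bundles $\cL_2$ and $\cL_3$ are defined in the same way. Each of the
following statements also holds with the variables permuted.

\begin{prop}\label{prop:slice}
Let $t_0$ be real, write $t=x_3$, and let $O=\C[t]_{(t-t_0)}$. There are
matrices $V_1,V_2$ over $O[x_1,x_2]$ and Hermitian matrices $G_1,G_2$ over
$O$, positive definite at $t_0$, with the following properties. The rows of
$V_j$ form a basis of $\cL_j$ near the whole line $t=t_0$,
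$G_j=\langle V_j,V_j\rangle^{-1}$, and
\begin{equation}\label{eq:slice}
PI_r=\delta_1V_1^*(y)G_1V_1(x)+\delta_2V_2^*(y)G_2V_2(x)
\qquad\text{when }x_3=y_3=t.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: construction of $V_1$.} By Lemma \ref{lem:lattice}, the
restriction of $\cL_1$ to the line $t=t_0$ is dual to its conjugate, so it
has degree zero. For a global section $g$ of this restriction,
$\langle g,g\rangle$ is constant. Hence a nonzero section vanishes at no real
point, and there is no summand of positive degree. The restriction is
therefore trivial. By cohomology and base change, $\cL_1$ is trivial over
$\PP^1\times\operatorname{Spec}O$. Let $V_1$ be a basis. It has degree at
most $(m_1-1,m_2)$ in $(x_1,x_2)$. Its Gram matrix $G_1^{-1}$ is regular for
all $x_2\in\PP^1$, so it depends only on $t$. By \eqref{eq:CDformula},
\begin{equation}\label{eq:H}
H=\big(PI_r-\delta_1V_1^*(y)G_1V_1(x)\big)/\delta_2\qquad(x_3=y_3=t)
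\end{equation}
is a polynomial over $O$, of degree at most $(m_1,m_2-1)$ in $(x_1,x_2)$ and
in $(y_1,y_2)$.

\emph{Step 2: $H$ is positive semidefinite of rank at most $rm_2$.} Put
$$A=\begin{bmatrix}qI_r\\(x_1-i)V_1\end{bmatrix},\qquad
B=\begin{bmatrix}\bar qI_r\\(x_1+i)V_1\end{bmatrix},\qquad
\Omega=I_r\oplus\tfrac12G_1 .$$
Then $\delta_2H=A^*(y)\Omega A(x)-B^*(y)\Omega B(x)$. The rows of $A$ form a
basis of the rows of degree at most $m_1$ in $x_1$ over $\C(u)$. Hence
$B=U(u)A$ for a rational matrix $U$, which is $\Omega$-unitary for real $u$.
Comparing the two bases gives
$$\det U=\mathrm{const}\cdot\big(\bar q(-i,u)/q(i,u)\big)^r.$$

Let $\pi$ be a curve on which $t$ is not constant and $q(i,u)$ is not
identically zero. We claim that $U$ has no pole along $\pi$. For real $\pi$
this follows from unitarity. For nonreal $\pi$, write a row $b$ of $B$ as
$b=cq+(x_1-i)g$, with $c=b(i,u)/q(i,u)$. Then $c$ is regular along $\pi$ and
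$g\in\cP_\pi$. If $\gamma$ lies over $\pi$, then $b(I-e)=0$ over $\cQ_\gamma$,
and $x_1-i$ is a unit of $\cQ_\gamma$. So $g\in\cL_\pi$, which proves the
claim.

By Lemma \ref{lem:geom}(a), for general real $t$ the function $U(\cdot,t)$
has no poles in $\HH$. It is thus rational inner with respect to $\Omega$, and
its determinant has degree at most $rm_2$. By the Blaschke--Potapov
factorization, the kernel $(\Omega-U^*(y)\Omega U(x))/\delta_2$ is positive
semidefinite of rank at most $rm_2$. Hence so is the coefficient matrix of
$H$. Diagonalize this matrix by congruence over $O$, pivoting on a diagonal
entry of least order. Each nonzero diagonal entry of the result is an even
power of $t-t_0$ times a positive unit. Absorbing these powers, we get
$H=V_2^*(y)G_2V_2(x)$, where $V_2$ has at most $rm_2$ rows and $G_2(t_0)>0$.

\emph{Step 3: $V_2$ is a basis of $\cL_2$.} When $x_1=y_1$, $H$ is the
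reproducing kernel in the second direction, whose rank is $rm_2$. So $V_2$ has
$rm_2$ independent rows, with Gram matrix $G_2^{-1}$. In particular, they
satisfy the conditions defining $\cL_2$ along all real curves that meet the
line $t=t_0$.

A nonreal curve that meets this line has nonconstant $t$. Let $\gamma$ be a
component of $\Sigma$ above such a curve. Then $\gamma$ is not an $x_1$-line,
so by Lemma \ref{lem:geom}(b) its projection along $x_1$ is a nonreal curve.
Therefore $V_1(I-e)=0$ over $\cQ_\gamma$. By \eqref{eq:H},
$$(x_2-y_2)\,V_2^*(y_1,y_2,t)\,G_2V_2(x)(I-e)=0
\quad\text{over }\cQ_\gamma[y_1,y_2].$$
The first factor can be cancelled. The columns of $V_2^*$ are independent
over $\C(t)\subset\cO_\gamma$, so $V_2(I-e)=0$ over $\cQ_\gamma$. Thus the
rows of $V_2$ are sections of $\cL_2$ near $t=t_0$. Their Gram matrix is
invertible there, so they form a basis by Lemma \ref{lem:lattice}.
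\end{proof}

Let $\cO^r$ be the sheaf of rows of length $r$ on $\X$. Let
$\cI_j\subset\cO^r$ be the subsheaf generated by the rows of $qI_r$ and
$\bar qI_r$ and the local sections of $\cL_j$.

\begin{lem}\label{lem:pair}
The following hold in a neighborhood of a real plane $x_3=t_0$.
\begin{enumerate}
\item[(a)] The sheaf $\cO^r/(\cI_1+\cI_2)$ has no nonzero section with finite
support.
\item[(b)] $\cI_1+\cI_2=\cI_1$ off the $x_1$-lines contained in $\Sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
Stack $V_1$ and $V_2$ into a matrix $V$, and put
$X_\pm=(x_1\pm i)I_{rm_1}\oplus(x_2\pm i)I_{rm_2}$. By \eqref{eq:slice}, the
correspondence
$$\begin{bmatrix}qI_r\\X_-V\end{bmatrix}\mapsto
\begin{bmatrix}\bar qI_r\\X_+V\end{bmatrix}$$
between the columns of the coefficients in $(x_1,x_2)$ is isometric for the
weight $I_r\oplus\frac12G_1\oplus\frac12G_2$. Extend it by zero on the
orthogonal complement. The resulting matrix over $\C(t)$ is bounded for real
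$t$ near $t_0$, so its entries lie in $O$. It follows that $\cI_1+\cI_2$ is
generated by the rows of $qI_r$ and $V$, and that
$$LV=Cq,\qquad L=X_+-DX_-,$$
for some matrices $C,D$ over $O$. Let $M$ be the module of rows modulo the
rows of $L$. The map $c\mapsto cV$ induces a surjection
\begin{equation}\label{eq:surj}
M\to(\cI_1+\cI_2)/q\cO^r .
\end{equation}
At the prime $(q)$ the target has length $r$, since $\bar q$ is a unit there.
So $q^r$ divides $\det L$. But $\det L$ has degree at most $(rm_1,rm_2)$ in
$(x_1,x_2)$, and $L(i,i,t)=2iI$. Hence $\det L$ is $q^r$ times a unit of $O$.

The only associated prime of $M$ is therefore $(q)$, where both sides of
\eqref{eq:surj} have length $r$. So \eqref{eq:surj} is an isomorphism, and
$\cI_1+\cI_2$ has projective dimension at most $1$. By the
Auslander--Buchsbaum formula, $\cO^r/(\cI_1+\cI_2)$ has positive depth at
every point of its support. This is (a).

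Suppose that $\cI_1+\cI_2\ne\cI_1$ at a point $\xi$. There is a nonzero module
homomorphism from the stalk of $\cI_1+\cI_2$ to the residue field $\C$ that
vanishes on $\cI_1$. Applied to the rows of $V$, it gives a nonzero vector in
$\ker L(\xi)$ whose first block is zero. The second block column of $L$ does
not involve $x_1$, so $q(\cdot,\xi_2,\xi_3)\equiv0$. The same argument,
applied to the inverse correspondence, gives
$\bar q(\cdot,\xi_2,\xi_3)\equiv0$. This proves (b).
\end{proof}

Let $\cJ$ be the sheaf of sections of $\cO^r$ that belong to
$\cI_1+\cI_2+\cI_3$ off a finite set. Let $\Lambda_j$ be the union of the real
$x_j$-lines contained in $\Sigma$.

\begin{lem}\label{lem:J}
Let $\xi_2$ and $\xi_3$ be real. Then, near $\xi$,
$$\cI_1+\cI_2=\cI_1+\cI_3=\cJ,$$
and $\cI_j=\cJ$ off $\Lambda_j$ for $j=1,2,3$.
\end{lem}

\begin{proof}
Let $\ell$ be the $x_1$-line through $\xi$. By Lemma \ref{lem:pair}(b), both
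sums equal $\cI_1$ near $\ell$ and off $\ell$. A general real point of $\ell$
lies on no $x_2$-line or $x_3$-line of $\Sigma$. At such a point the same
lemma gives
$$\cI_1+\cI_2=\cI_2=\cI_2+\cI_3=\cI_3=\cI_1+\cI_3.$$
So near $\ell$ the two sums agree off a finite set. By Lemma
\ref{lem:pair}(a), they agree with each other and with $\cJ$. The last
assertion follows from Lemma \ref{lem:pair}(b), since an $x_j$-line of
$\Sigma$ through $\xi$ is real by Lemma \ref{lem:geom}(b).
\end{proof}

Consequently, there is a coherent sheaf $\cI_j'$ that equals $\cI_j$ near
$\Lambda_j$ and equals $\cJ$ off $\Lambda_j$. Its stalk is that of $\cI_j$ at
the points with at least two real coordinates, and that of $\cJ$ at all other
points.

\section{Local and global decompositions}\label{sec:glue}

Let $\cR$ be the local ring of $\X\times\X$ at $(x,y)=(\xi,\eta)$, with
maximal ideal $\mathfrak n$. Let $\cA_j\subset\cR^{r\times r}$ be the
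$\cR$-module generated by the products $h^*(y)g(x)$, where $g$ lies in the
stalk of $\cI'_j$ at $\xi$ and $h$ in its stalk at $\bar\eta$. Define
$\cB\supset\cA_j$ in the same way from $\cJ$. Thus $\cB$ is a localization of
the tensor product of the two stalks over $\C$. Note that $PI_r\in\cA_j$ for
every $j$. Put
$$\cE=\delta_1\mathfrak n\cA_1+\delta_2\mathfrak n\cA_2
+\delta_3\mathfrak n\cA_3.$$

When $\eta=\bar\xi$, we call $H\in\cA_j$ \emph{positive} if $H=W^*(y)GW(x)$,
where the rows of $W$ generate the stalk of $\cI_j'$ and $G(\xi,\bar\xi)$ is
positive definite. Adding an element of $\mathfrak n\cA_j$ preserves
positivity. Any other generating matrix $W'$ can be used in place of $W$.
Indeed, if $W'=MW$ and $W=M'W'$, take $G'=M'^*(G-cM^*M)M'+cI$ with a small
$c>0$.

\begin{prop}\label{prop:local}
At every point $(\xi,\eta)$ we have $PI_r\in\sum_j\delta_j\cA_j$. If
$\eta=\bar\xi$ and $\eps>0$, then $P_\eps I_r=\sum_j\delta_jH_j$ with positive
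$H_j\in\cA_j$.
\end{prop}

The proof rests on two lemmas.

\begin{lem}\label{lem:cancel}
If $F\in\cR^{r\times r}$ and $\delta_jF\in\cB$, then $F\in\cB$.
\end{lem}

\begin{proof}
A matrix lies in $\cB$ if and only if its rows lie in the $\cR$-module
generated by the $g(x)$ and its columns lie in the $\cR$-module generated by
the $h^*(y)$. The quotient of $\cR^{1\times r}$ by the first module is a
localization of $(\cO^r/\cJ)_\xi[y]$, on which multiplication by $y_j-x_j$ is
injective. The columns are treated in the same way.
\end{proof}

Let $\{j,k,l\}=\{1,2,3\}$, and suppose that $\xi_k=\eta_k$ and $\xi_l=\eta_l$
are real. A local basis $V$ of $\cL_j$, with $G=\langle V,V\rangle^{-1}$,
defines the element
$$H^0_j=V^*(y)G(x_k,x_l)V(x)\in\cA_j.$$
A change of basis depends only on $(x_k,x_l)$. It therefore changes $H_j^0$
by an element of $\delta_k\cA_j+\delta_l\cA_j$.

\begin{lem}\label{lem:real}
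If $\xi=\eta$ is real, then $PI_r\in\sum_j\delta_jH_j^0+\cE$.
\end{lem}

\begin{proof}
Assume that $\xi=0$, and write $\cI_j$, $\cJ$ for the stalks at $0$. By Lemma
\ref{lem:J}, any two of the $\cI_j$ have sum $\cJ$. Put
$\rho=PI_r-\sum\delta_jH_j^0$. By Proposition \ref{prop:slice} and the remark
on changes of basis, for each $l$ there is $S_l\in\cA_j+\cA_k$ with
$\rho\equiv\delta_j\delta_kS_l$ modulo $\delta_l\cR^{r\times r}$. Hence
$$\rho=\delta_2\delta_3S_1+\delta_1\delta_3S_2+\delta_1\delta_2S_3
+\delta_1\delta_2\delta_3F$$
for some $F\in\cR^{r\times r}$, and $F\in\cB$ by Lemma \ref{lem:cancel}. Thus
\begin{equation}\label{eq:triple}
PI_r=\sum_j\delta_jH_j'+\delta_1\delta_2\delta_3F,\qquad
H_j'\in H_j^0+\mathfrak n\cA_j.
\end{equation}
It remains to prove that $\delta_1\delta_2\delta_3\cB\subset\cE$.

Let $\mathcal N=\{g\in\cI_3\colon x_1g\in\cI_2\}$. We claim that
\begin{equation}\label{eq:claim}
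\cJ=\cI_2+(\cI_1\cap\cI_3)+\mathcal N .
\end{equation}
By Nakayama's lemma, it suffices to show that a module homomorphism $\mu$
from $\cJ$ to the residue field $\C$ is zero if it vanishes on the right side.
Since $\mu$ vanishes on $\cI_1\cap\cI_3$, there is a homomorphism
$\lambda\colon\cJ=\cI_1+\cI_3\to\C$ that equals $\mu$ on $\cI_1$ and vanishes
on $\cI_3$. Define $\Phi\colon\cB\to\cJ$ by
$$\Phi\big(c(x,y)h^*(y)g(x)\big)=c(x,0)\,\overline{\lambda(h)}\,g(x).$$
Then $\Phi(\cA_2)\subset\cI_2$ and $\Phi(\cA_3)=0$; in particular
$\Phi(PI_r)=0$. Applying $\Phi$ to \eqref{eq:triple}, we find that
$g=\Phi(H_1'+\delta_2\delta_3F)$ satisfies $x_1g\in\cI_2$. As
$\cJ=\cI_2+\cI_3$, this gives $g\in\cI_2+\mathcal N$. Writing
$H_1^0=V^*GV$ and applying $\lambda,\mu$ to the rows of $V$, we obtain
$$0=\mu(g)=\lambda(V)^*G(0)\mu(V)=\mu(V)^*G(0)\mu(V).$$
Since $G(0)>0$, $\mu(V)=0$. The rows of $V$ and $\cI_2$ generate $\cJ$, so
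$\mu=0$. This proves \eqref{eq:claim}.

Now let $g,h\in\cJ$. We show that $\delta_1\delta_2\delta_3h^*g\in\cE$. This
is clear if $h^*g\in\cA_1+\cA_2+\cA_3$. That is the case when $g$ and $h$ lie
in the same $\cI_j$. It is also the case when one of them lies in
$\cI_j\cap\cI_k$ with $j\ne k$, because the other lies in $\cI_j+\cI_k$. Since
$\cJ=\cI_2+\cI_3$, we may therefore assume, by symmetry, that $g\in\cI_3$ and
$h\in\cI_2$. By \eqref{eq:claim},
$$\cI_3=(\cI_2\cap\cI_3)+(\cI_1\cap\cI_3)+\mathcal N,$$
so we may also assume that $x_1g\in\cI_2$. Exchanging the indices $2$ and
$3$, we may assume that $x_1h\in\cI_3$ as well. Then
$$\delta_1h^*(y)g(x)=i(x_1h)^*(y)\,g(x)-ih^*(y)\,(x_1g)(x)\in\cA_3+\cA_2,$$
and $\delta_2\delta_3(\cA_2+\cA_3)\subset\cE$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
If $\eta\ne\xi$, some $\delta_j$ is a unit, and the first assertion is
trivial. So we only need to consider $\eta=\xi$ and $\eta=\bar\xi$.

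\emph{Case 1: $\xi$ is real.} Both assertions follow from Lemma
\ref{lem:real}, because
\begin{equation}\label{eq:pos}
H_j^0+\frac{\eps}{1+x_jy_j}\big(q(x)\bar q(y)+\bar q(x)q(y)\big)I_r
\end{equation}
is positive by the definition of $\cI_j$.

\emph{Case 2: exactly one coordinate of $\xi$, say $\xi_1$, is nonreal.} By
Lemma \ref{lem:J}, $\cA_2=\cA_3=\cB$. Take $H_j^0=V_j^*(y)G_jV_j(x)$ from
Proposition \ref{prop:slice}, using the plane $x_3=\xi_3$ for $j=1,2$ and the
plane $x_2=\xi_2$ for $j=3$. The two planes give two bases of $\cL_1$ at
$(\xi_2,\xi_3)$. Hence $\rho=PI_r-\sum\delta_jH_j^0$ is divisible by
$\delta_3$ and is congruent modulo $\delta_2$ to $\delta_1\delta_3S$ for some
$S\in\cA_1$. So $\rho=\delta_1\delta_3S+\delta_2\delta_3F$, where
$F\in\cB=\cA_2$ by Lemma \ref{lem:cancel}. Since $\delta_3\in\mathfrak n$, we
have $\rho\in\cE$. We conclude by \eqref{eq:pos}, as in Case 1.

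\emph{Case 3: at least two coordinates of $\xi$ are nonreal.} Here
$\cA_1=\cA_2=\cA_3=\cB$.

First let $\eta=\bar\xi$, so that $\delta_j$ takes the value
$2\operatorname{Im}\xi_j$. Choose a positive $Q\in\cB$, and for $c_2,c_3>0$ put
$$H_2=c_2Q,\qquad H_3=c_3Q,\qquad
H_1=(P_\eps I_r-\delta_2H_2-\delta_3H_3)/\delta_1.$$
If two coordinates lie in opposite half-planes, number them $\xi_1,\xi_2$.
Then $H_1$ is positive for $c_3=1$ and large $c_2$. Otherwise, let $\xi_1$ be
nonreal. Lemma \ref{lem:geom}(a), applied to $\xi$ or $\bar\xi$, shows that
$\xi\notin\Sigma$ and that $P_\eps/\delta_1>0$ at $(\xi,\bar\xi)$. Then
$\cJ=\cO^r$ at $\xi$, and $H_1$ is positive for small $c_2,c_3$.

Now let $\eta=\xi$. Let $\cJ^*$ be the sheaf of columns $h^*$, where $h$ is a
section of $\cJ$. At a diagonal point,
$\cB/\sum\delta_j\cB=\cJ^*\otimes_{\cO}\cJ$. The class of $PI_r$ is
$$\tau=\bar qI\otimes qI-qI\otimes\bar qI,$$
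where $A\otimes B$ denotes the sum of the tensor products of the columns of
$A$ with the corresponding rows of $B$. We show that $\tau=0$ on all of $\X$.

Off $\Sigma$ this is clear. By Case 1, $\tau$ vanishes at the real points,
hence at the generic point of every real component of $\Sigma$. Let $\gamma$
be a nonreal component. In some direction $j$ it projects onto a curve, which
is nonreal by Lemma \ref{lem:geom}(b). By the definition of $\cL_j$, the rows
of $e$ lie in $\cJ_\gamma$. The same holds for $\bar\gamma$, so the columns of
$e^*=I-e$ lie in $\cJ^*_\gamma$. Therefore, along $\gamma$,
$$\bar qI\otimes qI=\bar qI\otimes qe+\bar q(I-e)\otimes qI
=q\bar qI\otimes e+(I-e)\otimes q\bar qI.$$
The same computation applies with $q$ and $\bar q$ exchanged, so $\tau=0$ at
the generic point of $\gamma$. Thus $\tau$ has finite support.

By the definition of $\cJ$, the sheaf $\cO^r/\cJ$ has no nonzero section with
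finite support. So at every point $\cJ$ and $\cJ^*$ have depth at least $2$,
and $\cJ$ has a resolution $0\to\cO^a\to\cO^b\to\cJ\to0$. Since $\cJ^*$ is
torsion-free, the sequence
$$0\to(\cJ^*)^a\to(\cJ^*)^b\to\cJ^*\otimes_{\cO}\cJ\to0$$
is exact. Hence $\cJ^*\otimes_{\cO}\cJ$ has positive depth, and $\tau=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sos}]
If $p$ is almost self-reversive, then $|p|^2=|\tilde p|^2$. If $p$ depends on
at most two variables, then $|p|^2\succeq|\tilde p|^2$ by And\^o's inequality
\cite{Ando} and Lemma \ref{lem:known}(a). In both cases the assertion follows
from $\sigma\succeq0$. So let $p$ be as in Section \ref{sec:slices}.

For large $M$, each twisted sheaf $\cI_j'(M,M,M)$ is generated by global
sections. Arrange these as the rows of a matrix polynomial $W_j(z)$ of
multi-degree at most $(M,M,M)$. For a triple $G=(G_1,G_2,G_3)$ of matrices
over $\cF$, put
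$$\Psi(G)=\kappa^{-M}\sum_j\sigma_jW_j(w)^*G_jW_j(z),\qquad
\Pi=\frac{(1+\eps\sigma)|p|^2-(1-\eps\sigma)|\tilde p|^2}
{\prod_j(1+z_j\bar w_j)^{m_j}}\,I_r .$$
Locally, $\Pi$ is $P_\eps I_r$ times a unit that is positive when $w=z$. By
the first part of Proposition \ref{prop:local}, $\Pi$ lies in the image of the
$\cF$-linear map $\Psi$ after localization at any maximal ideal. Hence
$\Pi=\Psi(G^0)$ for some triple $G^0$, which we may take to be Hermitian.

For each $\xi\in\X$, clear denominators in the second part of Proposition
\ref{prop:local} and take Hermitian parts. This gives a real $c_\xi\in\cF$
and a Hermitian triple $G^\xi$ with $c_\xi\Pi=\Psi(G^\xi)$, such that $c_\xi$
and the $G_j^\xi$ are positive definite in a Euclidean neighborhood of $\xi$.
Choose a finite continuous partition of unity $\chi_\xi$ subordinate to these
neighborhoods. By the Stone--Weierstrass theorem, there are real
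$\phi_\xi\in\cF$ uniformly close to $\chi_\xi/c_\xi$. The triple
$$G=\sum_\xi\phi_\xi G^\xi+\Big(1-\sum_\xi\phi_\xi c_\xi\Big)G^0$$
satisfies $\Psi(G)=\Pi$. It is uniformly close to $\sum\chi_\xi G^\xi/c_\xi$,
so each $G_j$ is positive definite on $\X$. Apply Lemma \ref{lem:CD} to the
$G_j$, take traces in $\Psi(G)=\Pi$, and clear denominators. The result is an
identity of the form \eqref{eq:order}.
\end{proof}

\section{Two counterexamples}\label{sec:examples}

We first show that Theorem \ref{thm:main} does not extend to more variables.
The link between Agler decompositions and trigonometric sums of squares that
we use was pointed out by Knese \cite[Section 5]{KneseTri}.

\begin{thm}\label{thm:four}
There is a polynomial $p\in\C[z_1,\ldots,z_4]$, $p(0)=1$, whose only zero in
$\overline{\D}^4$ is $(1,1,1,1)$ and which is not an eventual Agler
denominator. Both assertions of Theorem \ref{thm:main} fail for every
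$d\ge4$.
\end{thm}

\begin{proof}
The Motzkin form $M(a,b,c)=a^4b^2+a^2b^4+c^6-3a^2b^2c^2$ is nonnegative and
is not a sum of squares of real polynomials \cite{Motzkin}. For
$z'=(e^{i\theta_1},e^{i\theta_2},e^{i\theta_3})$, let
$$\mu=\frac1{64}\Big(M(\sin\theta_1,\sin\theta_2,\sin\theta_3)
+\sum_{j=1}^3(1-\cos\theta_j)^4\Big).$$
Then $0\le\mu<1$, and $\mu$ vanishes only at $z'=(1,1,1)$. The function
$g=(z_1z_2z_3)^6(1-\mu)$ is a polynomial in $z'$. By the Poisson formula,
$|g|<1$ on $\overline{\D}^3$ except at $(1,1,1)$, where $g=1$. So
$p=1-z_4g(z')$ has the stated zero set.

Suppose that $z^k\tilde p/p\in\mathcal{SA}_4$. Evaluate the identity of Lemma
\ref{lem:known}(a) at $w=z$, with $z'$ on the torus and
$z_4=\overline{g(z')}$. At such points $\tilde p=0$ and
$p=1-|z_4|^2=\mu(2-\mu)$. Hence
$$\mu(2-\mu)=\big\|v_4\big(z',\overline{g(z')}\big)\big\|^2 .$$
The right side is a sum of squares of real analytic functions of $\theta$.
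Comparing the terms of lowest order at $\theta=0$, we find that
$M(\theta)/32$ is a sum of squares of cubic forms, a contradiction.

If $pv$ admitted \eqref{eq:repr} with $v$ almost self-reversive, then $pv$,
and hence $p$, would be an eventual Agler denominator by
\cite[Theorem 5.2]{GKW}. For $d>4$ the same $p$ works: take the additional
operators to be scalars tending to $1$.
\end{proof}

Obstructions to definite determinantal representations of real polynomials
are well known \cite{Branden,NT}. The obstruction in the next theorem is
of a different kind, and one boundary zero suffices to produce it.

\begin{thm}\label{thm:three}
There is a polynomial $p\in\C[z_1,z_2,z_3]$ of total degree four, $p(0)=1$,
whose only zero in $\overline{\D}^3$ is $(1,1,1)$ and which admits no
representation \eqref{eq:repr}, for any $n$.
\end{thm}

\begin{proof}
Put $u_j=1-z_j$, so that $\operatorname{Re}u_j\ge|u_j|^2/2$ on
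$\overline{\D}^3$. Let $A_1,A_2,A_3$ be linearly independent positive definite
real $2\times2$ matrices, and let $Q(u)=\det\sum u_jA_j$. These forms $Q$ have
rank three and fill an open set of real quadratic forms. On
$\overline{\D}^3$, the two singular values of $\sum u_jA_j$ are at least
$c|u|^2$ and $c|u|$, where $c>0$ can be chosen locally uniformly in the $A_j$.
So $|Q(u)|\ge c^2|u|^3$. If $R$ has only cubic and quartic terms and small
coefficients, then $Q+R$ vanishes on $\overline{\D}^3$ only at $u=0$.

By the Noether--Lefschetz theorem of Brevik and Nollet
\cite[Theorem 1.1]{BN}, applied to the square of the ideal of a point, a very
general quartic surface in $\PP^3$ that is singular at a given point is
normal, and its class group is generated by the hyperplane section. The local
rings of such a surface are factorial. The exceptional quartics form a
countable union of proper subvarieties, which cannot contain an open set of
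real quartics. So we may choose $Q+R$ as above, of degree four, such that the
local ring of the surface $Q+R=0$ at $u=0$ is factorial. Let $p$ be the
constant multiple of $Q+R$ that equals $1$ at $z=0$.

Suppose that \eqref{eq:repr} holds. Since $Q(1,1,1)\ne0$, the polynomial
$\det(I-tK)=p(t,t,t)$ has a zero of order two at $t=1$. As $K$ is a
contraction, it is unitarily equivalent to $I_2\oplus K'$ with $I-K'$
invertible. Taking a Schur complement, we get that $p$ is a unit times
$ad-bc$ in the local ring of $\C^3$ at $u=0$, where $a,b,c,d$ vanish at
$u=0$. The quadratic part of $ad-bc$ is a nonzero multiple of the irreducible
form $Q$. So the linear parts of $a,b,c$ are nonzero, and that of $a$ is
proportional to neither of the other two. In the local ring of the surface,
$a$ is then irreducible and divides $bc$, but divides neither $b$ nor $c$.
This contradicts factoriality.
\end{proof}

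\begin{rem}
Applying \cite{GKVWball} to $p(\rho z)$ with $\rho<1$ shows that the
polynomial of Theorem \ref{thm:three} equals $\det(I-KZ_n)$ with $\|K\|$
arbitrarily close to $1$. Thus the infimum $\alpha(p)$ of these norms,
introduced in \cite{GKW}, equals $1$ and is not attained.
\end{rem}

\begin{rem}
The proof of Theorem \ref{thm:main} gives no bound on $n$. Theorem
\ref{thm:four} excludes only almost self-reversive cofactors. We do not know
whether, for $d\ge4$, every semi-stable polynomial has some multiple of the
form \eqref{eq:repr}.
\end{rem}

\end{document}
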